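\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\Po}{\mathcal P}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf Isolated singularities of the critical $p$-Laplace equation by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Yang's theorem that a nonnegative weak solution of
\[
 -\Delta_pu=u^{p^*-1}\quad\text{in }B_1\setminus\{0\},\qquad 1<p<n,
\]
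either extends across the origin or is comparable to $|x|^{-(n-p)/p}$. The proof combines an interior gradient estimate, derived from the maximum principle for a $P$-function, with one blow-up argument. It does not use the classification of entire solutions. We also give short proofs of the radial symmetry of global singular solutions, without symmetrization, and of the convergence to a Fowler solution.
\end{abstract}

\section{Introduction}
Let $1<p<n$ and $p^*=\frac{np}{n-p}$. We consider
\begin{equation}\label{eq:main}
 -\Delta_pu=u^{p^*-1},\quad u\ge0\quad\text{in }B_1\setminus\{0\}\subset\R^n,
\end{equation}
where $\Delta_pu=\diver(|\nabla u|^{p-2}\nabla u)$. A weak solution is a function in $W^{1,p}_{\loc}(B_1\setminus\{0\})$ that satisfies \eqref{eq:main} in the sense of distributions.

For $p=2$, the behavior at the origin was determined by Caffarelli, Gidas and Spruck \cite{CGS} and refined by Korevaar, Mazzeo, Pacard and Schoen \cite{KMPS}. Their arguments depend on conformal invariance, which is lost for $p\ne2$. The general case was settled recently by Yang \cite{Yang}, to whom Theorems~\ref{thm:main}--\ref{thm:asym} below are due. Our purpose is to give simpler proofs. The main result is the following.

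\begin{theorem}[Classification of an isolated singularity]\label{thm:main}
Every weak solution of \eqref{eq:main} satisfies $u(x)\le C|x|^{-\frac{n-p}p}$ for $0<|x|<1/2$, with $C$ depending on $u$. Furthermore, exactly one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The singularity is removable: $u$ extends to a solution in $W^{1,p}_{\loc}(B_1)\cap C^{1,\alpha}_{\loc}(B_1)$ for some $\alpha\in(0,1)$.
\item The singularity is not removable, and for some $c,C>0$,
\[
 c|x|^{-\frac{n-p}p}\le u(x)\le C|x|^{-\frac{n-p}p},\qquad 0<|x|<1/2.
\]
\end{enumerate}
\end{theorem}

The proof in \cite{Yang} starts from the Liouville theorem of Zhang \cite{Zhang}. It continues with source-mass estimates, a bound for bubble tails, a concentration analysis and two normalizations, and ends with a separate proof of removability.

We use instead one gradient estimate, Theorem~\ref{thm:grad}. Its $P$-function and Bochner identity come from Ou \cite{Ou}; see also \cite{CFR,CMR}. Zhang combined them with the maximum principle and a multiplier to classify bounded entire solutions, and then deduced a Schoen-type Harnack inequality by a neck analysis; see also \cite{QZ,Le}. Our new step is to apply the maximum principle on successive superlevel sets of the solution (Lemma~\ref{lem:growth}). This gives the gradient estimate, and with it Zhang's Harnack inequality, directly. It also shows that the poles of a blow-up limit are isolated. From \cite{Yang} we keep the normalization by spherical minima, and from \cite{QZ,Zhang,Yang} the use of the Pohozaev flux at a pole. By blowing up only at suitable ``record'' radii, we obtain a constant limit, and removability follows at once.

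\begin{theorem}[Radial symmetry]\label{thm:radial}
Let $U\ge0$ be a weak solution of $-\Delta_pU=U^{p^*-1}$ in $\R^n\setminus\{0\}$ whose singularity at the origin is not removable. Then $U$ is radial, $U'(r)<0$ for all $r>0$, and for some $c,C>0$,
\begin{equation}\label{eq:two}
 c|x|^{-\frac{n-p}p}\le U(x)\le C|x|^{-\frac{n-p}p},\qquad x\ne0.
\end{equation}
\end{theorem}

In \cite{Yang} this rests on a quantitative form of Brock's continuous Steiner symmetrization \cite{Brock}. Xu and Yang \cite{XY} treat subcritical exponents with a Steiner flow that fixes a neighborhood of the singularity. We retain Brock's idea of comparing gradients at the two ends of a chord, but replace the flow by a balance of forces in a half-space.

\begin{theorem}[Asymptotics]\label{thm:asym}
If the singularity of a weak solution $u$ of \eqref{eq:main} is not removable, then there is a solution $U_0$ as in Theorem~\ref{thm:radial} such that $u(x)/U_0(|x|)\to1$ as $x\to0$.
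\end{theorem}

As in \cite{KMPS,Yang}, the proof uses the Jacobi fields given by translations. We apply them in a compactness argument.

Throughout, $\A(\xi)=|\xi|^{p-2}\xi$ and
\[
 a=\frac{n-p}p,\qquad p'=\frac p{p-1},\qquad b=ap'=\frac{n-p}{p-1}>a,\qquad q=p^*-1.
\]
No result of \cite{Yang} or \cite{Zhang} is used. Apart from linear elliptic theory, we need only the following classical facts.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item A $W^{1,p}_{\loc}$ function with $\Delta_pw\in L^s_{\loc}$, $s>n/p$, is locally bounded \cite{Serrin}. By the Brezis--Kato argument \cite{BK}, this applies to nonnegative weak solutions of $-\Delta_pw=\eps w^q$. A bound on $|w|+|\Delta_pw|$ gives interior $C^{1,\alpha}$ bounds \cite{DiB,Tol}. Positive solutions are real analytic where $\nabla w\ne0$ \cite{Morrey}.
\item Nonnegative supersolutions of $\Delta_p$ satisfy the strong minimum principle and the Hopf lemma \cite{Vaz}. They extend $p$-superharmonically across an isolated point, so comparison from below with $p$-harmonic functions holds across it. Positive entire $p$-harmonic functions are constant. See \cite{HKM}.
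\item If $W>0$ is $p$-harmonic in a punctured neighborhood of $z$, then either $z$ is removable, or $W=k|x-z|^{-b}+g$ with $k>0$, $g$ bounded near $z$, and $|\nabla g|=o(|x-z|^{-b-1})$ \cite{Serrin,KV}.
\end{enumerate}

Sections~\ref{sec:grad} and~\ref{sec:class} contain the complete proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:radial} is proved in Sections~\ref{sec:rigid} and~\ref{sec:global}, and Theorem~\ref{thm:asym} in Section~\ref{sec:asym}.

\section{A gradient estimate from the maximum principle}\label{sec:grad}
In this section $w$ is a positive solution of $-\Delta_pw=\eps w^q$ with a constant $\eps\ge0$. Set
\[
 v=w^{-1/a},\qquad f=w^{-1/b}=v^{1/p'},\qquad \beta=a^{1-p}\eps .
\]
Since $\A(\nabla w)=-a^{p-1}v^{-n/p'}\A(\nabla v)$ and $aq=n/p'+1$, the equation becomes
\begin{equation}\label{eq:P}
 \Delta_pv=P:=\frac1v\Big(\frac n{p'}|\nabla v|^p+\beta\Big).
\end{equation}
With $P_*=n(p')^{p-1}$, define the continuous function
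\[
 Q=(P/P_*)^{1/p},\qquad\text{so that}\qquad Q^p=|\nabla f|^p+\frac\beta{P_*}w^{1/a}.
\]
Replacing $f(x)$ by $sf(x_0+\rho x)$ changes only the value of $\eps$ in the equation, and replaces $Q(x)$ by $s\rho\,Q(x_0+\rho x)$.

\begin{theorem}\label{thm:grad}
If $w$ is a solution in $B_R$, then
\[
 Q(0)\le\frac{C(n,p)}R\sup_{B_R}f .
\]
In particular, when $\eps=1$,
\begin{equation}\label{eq:harnack}
 w(0)\Big(\inf_{B_R}w\Big)^{p-1}\le C(n,p)R^{p-n}.
\end{equation}
\end{theorem}

\subsection{The strong maximum principle for $P$}

\begin{lemma}\label{lem:max}
If $P$ attains a positive maximum $P_0$ in a connected open set $\Omega$, then $\A(\nabla v)=\frac{P_0}n(x-z)$ in $\Omega$ for some $z\in\R^n$. In particular, $P$ is constant.
\end{lemma}

\begin{proof}
Put $X=\A(\nabla v)$. Where $\nabla v\ne0$, the function $v$ is smooth and $A=D\A(\nabla v)$ is positive definite. There $DX=A\,D^2v$ and $A\nabla v=(p-1)X$. Differentiating $vP=\frac n{p'}|\nabla v|^p+\beta$ and multiplying by $A$ gives
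\[
 vA\nabla P+(p-1)PX=n(p-1)(DX)X .
\]
Take the divergence, using $\diver X=P$ and $\diver((DX)X)=X\cdot\nabla P+\tr (DX)^2$. With $L=\diver(v^{2-n}A\nabla\,\cdot\,)$ we obtain
\begin{equation}\label{eq:bochner}
 LP=(p-1)v^{1-n}\big(n\tr (DX)^2-P^2\big)\ge0 .
\end{equation}
The inequality holds because $DX$ has trace $P$ and is similar to the symmetric matrix $A^{1/2}D^2v\,A^{1/2}$. Equality holds only if $DX=\frac PnI$. Note also that
\begin{equation}\label{eq:strict}
 Lv^{n-1}=(n-1)(p-1)P .
\end{equation}

Suppose the maximum is attained in a component $G$ of $\{\nabla v\ne0\}$. Hopf's maximum principle gives $P\equiv P_0$ in $G$, hence $X=\frac{P_0}n(x-z)$ in $G$. As $X=0$ on $\partial G\cap\Omega$, this set is contained in $\{z\}$. Since $\Omega\setminus\{z\}$ is connected, the lemma follows.

It remains to exclude that every maximum point of $P$ is a critical point of $v$. We use the following observation. Suppose that, for some $K>0$,
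\begin{equation}\label{eq:K}
 \frac n{p'}|\nabla v|^p\le K\big(v-v(x_0)\big)\quad\text{near }x_0,
\end{equation}
and let $d$ be the distance to the set $\{v=v(x_0)\}$. Then $(v-v(x_0))^{1/p'}$ is Lipschitz with constant $(K/P_*)^{1/p}$, so it is at most $(K/P_*)^{1/p}d$. Inserting this in \eqref{eq:K} gives $|X|\le\frac Knd$. By the divergence theorem, for small $r$,
\begin{equation}\label{eq:flux}
 \fint_{B_r(x_0)}P\le K\fint_{\partial B_r(x_0)}\frac dr\le K .
\end{equation}

Now assume all maximum points are critical, and let $x_0$ be one of them. At each such point $v=\beta/P_0$, so the inequality $P\le P_0$ is \eqref{eq:K} with $K=P_0$. If $\partial B_r(x_0)$ contains another maximum point, the middle term of \eqref{eq:flux} is at most $(1-c_n)P_0$, with $c_n>0$. This is impossible for small $r$, since $P$ is continuous. Thus $x_0$ is a strict local maximum of $P$.

Hence for small $\tau>0$ the function $P+\tau v^{n-1}$ has a local maximum at a point $x_1$ close to $x_0$. By \eqref{eq:bochner} and \eqref{eq:strict}, $\nabla v(x_1)=0$. Write $v_1=v(x_1)$ and $P_1=P(x_1)$, so that $\beta=v_1P_1$. As $x\to x_1$,
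\[
 \frac n{p'}|\nabla v|^p=vP-v_1P_1\le\big(P_1-(n-1)\tau v_1^{n-1}+o(1)\big)(v-v_1).
\]
The first factor is positive when $\tau$ is small. So $v\ge v_1$ near $x_1$, and \eqref{eq:K} holds at $x_1$ with some $K<P_1$. Letting $r\to0$ in \eqref{eq:flux} gives $P_1\le K$, a contradiction.
\end{proof}

\subsection{Linear growth around an almost maximum of $Q$}

\begin{lemma}\label{lem:step}
There is $\delta=\delta(n,p)\in(0,\frac1{20})$ with the following property. If $f(0)=1$, $Q(0)\ge1$ and $Q\le1+\delta$ in $B_{1/\delta}$, then $f>2$ for $4\le|x|\le20$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $\delta=1/j$. Then $|\nabla f_j|$, $\Delta_pv_j=P_j$ and $\beta_j\le P_j(0)$ are bounded. By (S1), along a subsequence $\beta_j\to\beta$ and $v_j\to v$ in $C^1_{\loc}(\R^n)$. In the component $\Omega$ of $\{v>0\}$ containing $0$, the limit solves \eqref{eq:P}, and $P\le P_*=P(0)$. Lemma~\ref{lem:max} gives
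\[
 v=|x-z|^{p'}+\beta/P_*\quad\text{in }\Omega .
\]
Since $v=0$ on $\partial\Omega$, we have $\partial\Omega\subset\{z\}$, and the formula holds in all of $\R^n$. From $v(0)=1$ we get $|z|\le1$. Hence $\lim f_j\ge|x|-1\ge3$ for $|x|\ge4$, a contradiction.
\end{proof}

We fix this $\delta$ for the rest of the paper.

\begin{lemma}\label{lem:growth}
If $Q\le(1+\delta)Q(0)$ in $B_R$, then
\[
 Q(0)\,|x|\le8\max\{f(0),f(x)\}\qquad\text{for }|x|\le\delta R .
\]
\end{lemma}

\begin{proof}
We may assume $Q(0)>0$ and, by scaling, $f(0)=Q(0)=1$. Starting from $x_0=0$, we construct points $x_k$ with
\[
 f(x_k)=2^k,\qquad Q(x_k)\ge1,\qquad |x_k|\le4\cdot2^k .
\]
Suppose $x_k$ is given and $8\cdot2^k\le\delta R$. Then $B_{2^k/\delta}(x_k)\subset B_R$. Lemma~\ref{lem:step}, applied to $2^{-k}f(x_k+2^kx)$, gives
\begin{equation}\label{eq:shell}
 f>2^{k+1}\qquad\text{for }4\cdot2^k\le|x-x_k|\le20\cdot2^k .
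\end{equation}
So the component of $\{f<2^{k+1}\}$ containing $x_k$ lies in $B_{4\cdot2^k}(x_k)$. By Lemma~\ref{lem:max}, its boundary contains a point $x_{k+1}$ with $Q(x_{k+1})\ge Q(x_k)$. This point has the three required properties.

If $8\le|x|\le\delta R$, choose $k$ with $8\cdot2^k\le|x|\le16\cdot2^k$. Then \eqref{eq:shell} applies and gives $f(x)>|x|/8$. For $|x|\le8$ there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grad}]
We may assume that $w$ is a solution near $\overline B_R$. Following Schoen's selection device, let $x_0$ maximize $(R-|x|)Q(x)$, and put $d=R-|x_0|$. Then $Q\le(1+\delta)Q(x_0)$ in $B_{\delta d/2}(x_0)$. Lemma~\ref{lem:growth}, at a point with $|x-x_0|=\delta^2d/2$, gives
\[
 RQ(0)\le dQ(x_0)\le16\delta^{-2}\sup_{B_R}f .
\]
For $\eps=1$ we have $w\le CQ^{n-p}$, and \eqref{eq:harnack} follows.
\end{proof}

\section{The dichotomy at an isolated singularity}\label{sec:class}

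\subsection{The stress tensor and the Pohozaev flux}
For a vector $e$, put
\[
 T[w]e=(\partial_ew)\,\A(\nabla w)-\Big(\frac{|\nabla w|^p}p-\frac{\eps w^{p^*}}{p^*}\Big)e .
\]
For solutions, the next lemma is the usual conservation law (cf.\ \cite{DMS}). The inequality is needed only in Section~\ref{sec:rigid}.

\begin{lemma}\label{lem:stress}
Let $w>0$ be locally Lipschitz, and suppose $\mu=-\Delta_pw-\eps w^q$ is a nonnegative measure. For $0\le\chi\in C_c^\infty$ and $w_\tau(x)=w(x-\tau e)$,
\[
 \limsup_{\tau\downarrow0}\int\chi\,\frac{w_\tau-w}\tau\,d\mu\le-\int T[w]e\cdot\nabla\chi .
\]
If $\mu=0$, then $\diver(T[w]e)=0$ for every $e$.
\end{lemma}

\begin{proof}
By convexity, $\A(\nabla w)\cdot\nabla(w_\tau-w)\le\frac1p(|\nabla w_\tau|^p-|\nabla w|^p)$. Testing with $\chi(w_\tau-w)$ therefore gives
\[
 \int\chi(w_\tau-w)\,d\mu\le\int\frac{|\nabla w|^p}p\big(\chi(\cdot+\tau e)-\chi\big)+\int(w_\tau-w)\big(\A(\nabla w)\cdot\nabla\chi-\eps\chi w^q\big).
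\]
Divide by $\tau$, let $\tau\downarrow0$, and integrate the last term by parts. If $\mu=0$, apply the result to $e$ and $-e$.
\end{proof}

For a solution, $\tr T[w]=-a(|\nabla w|^p-\eps w^{p^*})=-a\diver(w\A(\nabla w))$. Hence $T[w](x-z)+aw\A(\nabla w)$ is a continuous divergence-free field. If $w$ is a solution in a punctured ball about $z$, the flux
\[
 \Po(w,z)=\int_{\partial B_r(z)}\big(T[w](x-z)+aw\A(\nabla w)\big)\cdot\nu
\]
is thus independent of $r$. It vanishes if $w$ is a solution in the full ball.

The next formula is also in \cite[Lemma~2.4]{Yang}.

\begin{lemma}\label{lem:pole}
If $W=k|x-z|^{-b}+g$ is as in \textup{(S3)}, then
\[
 \Po(W,z)=-a|\Sn|(bk)^{p-1}B,\qquad B=\liminf_{x\to z}g(x).
\]
\end{lemma}

\begin{proof}
Let $z=0$ and $\Gamma=k|y|^{-b}$. Choose $x_i\to0$ with $g(x_i)\to B$, and put $r_i=|x_i|$, $g_i(y)=g(r_iy)$. The $p$-harmonic functions $\Gamma+r_i^bg_i$ converge to $\Gamma$ in $C^1_{\loc}(\R^n\setminus\{0\})$, with local $C^{1,\alpha}$ bounds, and $\nabla\Gamma\ne0$. Subtracting the equation of $\Gamma$, we see that the bounded functions $g_i$ solve linear equations $\diver(A_i\nabla g_i)=0$. These are uniformly elliptic, with uniformly H\"older coefficients, on compact sets. A subsequence of $g_i$ therefore converges in $C^1_{\loc}$. The limit is at least $B$ and equals $B$ at a point of $\partial B_1$, so it is constant by the strong maximum principle.

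Thus $g=B+o(1)$ and $\nabla W=\nabla\Gamma+o(r_i^b|\nabla\Gamma|)$ on $\partial B_{r_i}$. Since $(b+1)(p-1)=n-1$,
\[
 \frac{\Po(W,0)}{|\Sn|}=\frac{(bk)^p}{p'}r_i^{-b}-a(kr_i^{-b}+B)(bk)^{p-1}+o(1).
\]
The singular terms cancel because $b=ap'$.
\end{proof}

\subsection{Limits at small spherical minima}
Let $u>0$ solve $-\Delta_pu=u^q$ in $B_{R_0}\setminus\{0\}$, where $R_0\le\infty$. Put
\[
 m(r)=\min_{\partial B_r}u,\qquad h(r)=r^am(r),\qquad w_r(y)=\frac{u(ry)}{m(r)} .
\]
Then
\begin{equation}\label{eq:scale}
 -\Delta_pw_r=h(r)^{p/a}w_r^q,\qquad\min_{\partial B_1}w_r=1,\qquad \Po(u,0)=h(r)^p\,\Po(w_r,0).
\end{equation}

\begin{lemma}\label{lem:limit}
Suppose $h(r_j)\to0$ and $R_j:=R_0/r_j\to\infty$. Then there is a discrete, relatively closed set $\Sigma\subset\R^n\setminus\{0\}$ such that a subsequence of $w_j=w_{r_j}$ converges in $C^1_{\loc}$ outside $\Sigma\cup\{0\}$. The limit $W$ is positive and $p$-harmonic, and it tends to $+\infty$ at each point of $\Sigma$. Moreover, $\Po(u,0)=0$.
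\end{lemma}

\begin{proof}
By comparison, $w_j\ge\min\{1,|y|^{-b}-R_j^{-b}\}$. So $f_j=w_j^{-1/b}$ is locally bounded, and Theorem~\ref{thm:grad} bounds $Q_j\ge|\nabla f_j|$ on compact subsets of $\R^n\setminus\{0\}$. Along a subsequence, $f_j\to f$ locally uniformly there, and $\max_{\partial B_1}f=1$. Let $\Sigma=\{f=0\}$ and $W=f^{-b}$. The convergence of $w_j$ outside $\Sigma\cup\{0\}$ follows from (S1).

To see that $z\in\Sigma$ is isolated, put
\[
 Q^*=\lim_{\rho\to0}\ \limsup_{j\to\infty}\ \sup_{B_\rho(z)}Q_j .
\]
If $Q^*=0$, then $f(y)=o(|y-z|)$. For any $k$ and $R$ we could then compare $w_j$ with $k(|y-z|^{-b}-R^{-b})$ in $B_R(z)$ minus a small concentric ball. This would give $f\equiv0$, which is false. So $Q^*>0$.

Along a further subsequence choose $z_j\to z$ with $Q_j(z_j)\to Q^*$. For a fixed small $\rho$ and large $j$ we have $Q_j\le(1+\delta)Q_j(z_j)$ in $B_\rho(z_j)$. Since $f_j(z_j)\to0$, Lemma~\ref{lem:growth} gives $8f(y)\ge Q^*|y-z|$ near $z$. Hence $z$ is isolated in $\Sigma$.

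Finally, some sphere about $0$ misses $\Sigma$. Computing the flux on it shows that $\Po(w_j,0)$ is bounded, and \eqref{eq:scale} gives $\Po(u,0)=0$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (S2) we may assume $u>0$. Suppose first that $\inf_{(0,3/4]}h>0$, that is, $u\ge c|x|^{-a}$ for $|x|\le3/4$. Applying \eqref{eq:harnack} in $B_{|x|/2}(x)$ gives
\[
 u(x)\le C|x|^{p-n+a(p-1)}=C|x|^{-a},\qquad 0<|x|<1/2 .
\]
So (ii) holds, and (i) does not.

Now suppose $\inf_{(0,3/4]}h=0$. We prove (i), which implies the upper bound. Call $r$ a \emph{record} if $h(r)=\min_{[r,3/4]}h$. There are arbitrarily small records, and $h(r)\to0$ as $r\to0$ through records. For a record $r$,
\begin{equation}\label{eq:record}
 w_r(y)\ge|y|^{-a}\qquad\text{for }1\le|y|\le3/(4r).
\end{equation}
We claim that
\begin{equation}\label{eq:one}
 w_r\to1\quad\text{in }C^1_{\loc}(\R^n\setminus\{0\})\text{ as }r\to0\text{ through records.}
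\end{equation}

Take records $r_j\to0$, and let $w_j$, $W$, $\Sigma$ be as in Lemma~\ref{lem:limit}. Let $z$ be an isolated point of $\Sigma\cup\{0\}$. Then $\Po(w_j,z)=0$. For $z\ne0$ this holds because $w_j$ is a solution near $z$, and for $z=0$ because $\Po(u,0)=0$. Hence $\Po(W,z)=0$.

Suppose $z$ is not removable for $W$, and write $W=k|y-z|^{-b}+g$. Since $a<b$, \eqref{eq:record} provides $R$ such that $w_j\ge2kR^{-b}$ on $\partial B_R(z)$ for large $j$. For $0<k'<k$ and small $\rho$, comparison gives
\[
 w_j\ge k'|y-z|^{-b}+kR^{-b}\quad\text{in }B_R(z)\setminus B_\rho(z)
\]
when $j$ is large. Let $j\to\infty$, $\rho\to0$ and $k'\to k$. We get $g\ge kR^{-b}$, so $\Po(W,z)<0$ by Lemma~\ref{lem:pole}, a contradiction.

Thus $z$ is removable. This shows first that $\Sigma$ is empty, and then that $0$ is removable. So $W$ is constant, and \eqref{eq:one} follows.

By \eqref{eq:one}, for every small record $r$ we have $|x||\nabla u|<au$ on $r/2\le|x|\le r$. There $|x|^au$ increases along rays. So $h$ increases on $[r/2,r]$, and this whole interval consists of records. By induction, all small radii are records. Now \eqref{eq:one} says that $|x||\nabla u|/u\to0$ as $x\to0$. Integration along rays gives, near the origin,
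\[
 u+|x||\nabla u|\le C_\gamma|x|^{-\gamma}\qquad\text{for every }\gamma>0 .
\]
Take $\gamma<a$, and cutoffs $\chi_\rho$ that vanish on $B_\rho$, equal one outside $B_{2\rho}$, and satisfy $|\nabla\chi_\rho|\le C/\rho$. Then $\chi_\rho u$ is bounded in $W^{1,p}(B_{1/2})$, and $\int|\nabla u|^{p-1}|\nabla\chi_\rho|\to0$. Hence $u\in W^{1,p}_{\loc}(B_1)$ and $u$ solves the equation in $B_1$. By (S1), $u\in C^{1,\alpha}_{\loc}(B_1)$.
\end{proof}

\section{Radial symmetry of solutions with critical decay}\label{sec:rigid}
In this section $U$ solves $-\Delta_pU=U^q$ in $\R^n\setminus\{0\}$ and satisfies \eqref{eq:two}. Scaling and (S1) give $|\nabla U|\le C|x|^{-a-1}$, so $U^{-1/a}$ is Lipschitz on $\R^n$. We put $U(0)=+\infty$.

\begin{proposition}\label{prop:rigid}
The solution $U$ is radial, and $-U'(r)\ge cr^{-a-1}$ for some $c>0$.
\end{proposition}

\subsection{Reflection of the gradient along a chord}
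A segment $[x_-,x_+]\subset\R^n\setminus\{0\}$ with unit direction $e$ is a \emph{chord} if $U(x_-)=U(x_+)$, if $U$ is larger at all points in between, and if $\partial_eU(x_-)>0>\partial_eU(x_+)$.

\begin{lemma}\label{lem:chord}
For a chord with $|x_-|<|x_+|$, we have $\nabla U(x_+)=\nabla U(x_-)-2\partial_eU(x_-)\,e$.
\end{lemma}

\begin{proof}
Choose coordinates $(\xi,t)\in\R^{n-1}\times\R$ in which $e=(0,1)$ and $x_\pm=(0,\pm t_0)$. The singular point then lies in $\{t<0\}$. In $\mathbb H=\{t>0\}$ define
\[
 w(\xi,t)=\min_{|s|\le t}U(\xi,s).
\]
This function is nonincreasing in $t$. Also $w\le U$, and $w^{-1/a}$ is Lipschitz, so $|\nabla w|\le Cw^{1+1/a}$. Therefore
\begin{equation}\label{eq:decay}
 |T[w]|+|T[U]|\le C(1+|x|)^{-n}\quad\text{in }\mathbb H .
\end{equation}

We first check that $\mu=-\Delta_pw-w^q\ge0$. In a small ball $B$ about a point $(\xi_1,t_1)\in\mathbb H$, the function $w$ is the minimum of the functions
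\[
 \psi(\xi,t)=U(\xi,\pm(t-\sigma)),\qquad 0\le\sigma\le3t_1/2 .
\]
Those $\psi$ whose singular point is in or near $B$ are large on $B$ and may be dropped. The others satisfy $-\Delta_p\psi=\psi^q\ge w^q$. Let $\tilde w$ minimize $\int_B(\frac1p|\nabla\phi|^p-w^q\phi)$ among $\phi\ge w$ in $w+W^{1,p}_0(B)$. Then $-\Delta_p\tilde w\ge w^q$. Testing with $(\tilde w-\psi)_+$ gives $\tilde w\le\psi$ for each $\psi$. Hence $\tilde w=w$, as required.

At a point where $w$ is differentiable, $w$ has the same gradient as a minimizing $\psi$. The quantity $T[w]e\cdot e$ is even in $\partial_tw$. So its value at $(\xi,t)$ equals that of $T[U]e\cdot e$ at $(\xi,s)$ for some $|s|\le t$. Consequently
\begin{equation}\label{eq:trace}
 (T[U]-T[w])e\cdot e\to0\quad\text{as }t\downarrow0,\text{ locally uniformly off a null set.}
\end{equation}

Near $x_+$ we have $w=\min\{U(\xi,t),U(\xi,-t)\}$, and both functions have negative $t$-derivative. Thus $w_\tau-w\ge c\tau$ in a ball $B'$ about $x_+$, while $w_\tau\ge w$ everywhere. Apply Lemma~\ref{lem:stress} to $w$ and to $U$. For $0\le\chi\in C_c^\infty(\mathbb H)$ with $\chi=1$ on $B'$, we get
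\[
 c\,\mu(B')\le\int(T[U]-T[w])e\cdot\nabla\chi .
\]
Take $\chi=\chi_1(t/\eta)\chi_2(x/R)$, where $\chi_1$ rises from $0$ to $1$ on $[1,2]$ and $\chi_2$ is a cutoff equal to one on the unit ball. The term containing $\chi_1'$ tends to zero as $\eta\to0$, by \eqref{eq:trace}. The other term is $O(1/R)$, by \eqref{eq:decay}.

Hence $\mu(B')=0$, and $w\in C^1(B')$ by (S1). Both $U(\xi,t)$ and $U(\xi,-t)$ touch $w$ from above at $x_+$, so their gradients agree there.
\end{proof}

\subsection{From chords to spheres}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
We show that $\partial_eU(x)\le0$ whenever $x\cdot e>0$. Suppose this fails. Moving $x$ slightly in the direction $e$ and using Sard's theorem on the line, we may assume that $U(x)$ is a regular value of $t\mapsto U(x+te)$, $t\ge0$. This function tends to zero at infinity. So $x$ is the first endpoint of a chord with $x_-\cdot e>0$, and therefore $|x_-|<|x_+|$. All nearby pairs $(x_-,x_+)$ with $U(x_-)=U(x_+)=:s$ also span such chords, and they form a smooth manifold.

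Let $N_\pm$ be the unit vectors along $\nabla U(x_\pm)$. By Lemma~\ref{lem:chord}, $|\nabla U(x_-)|=|\nabla U(x_+)|$ and
\[
 \zeta:=x_-+\rho N_-=x_++\rho N_+,\qquad \rho=\frac{|x_+-x_-|}{2N_-\cdot e}.
\]
On the manifold of pairs,
\[
 N_\pm\cdot d\zeta=\frac{ds}{|\nabla U(x_\pm)|}+d\rho .
\]
Subtracting these two identities gives $e\cdot d\zeta=0$. If one endpoint is held fixed, then $d\zeta=N_\pm\,d\rho$ with $N_\pm\cdot e\ne0$, so $d\rho=0$ and $d\zeta=0$. Thus $\zeta$ and $\rho$ depend only on $s$. For fixed $s$ the direction $e$ ranges over an open set, so $\zeta'(s)=0$. We conclude that $U=\Phi(|\cdot-\zeta|)$ near $x_-$, with $\Phi'<0$. Also $\zeta\ne0$, because $\zeta\cdot e>0$.

Extend $\Phi$, as a solution of
\begin{equation}\label{eq:ode}
 \big(r^{n-1}|\Phi'|^{p-1}\big)'=r^{n-1}\Phi^q,
\end{equation}
to the maximal interval $(r_-,r_+)$ on which $\Phi>0>\Phi'$. In the corresponding annulus, the set of nonzero points near which $U=\Phi(|\cdot-\zeta|)$ is open. It is also relatively closed, since at a limit point $\nabla U\ne0$ and both functions are analytic. So the two functions agree in the annulus, which therefore does not contain $0$.

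If $r_+$ were finite, \eqref{eq:two} and \eqref{eq:ode} would allow $\Phi$ to be extended further. So $r_+=\infty$, and $r_-\ge|\zeta|>0$. By \eqref{eq:ode}, $\Phi$ and $\Phi'$ have finite limits at $r_-$. Hence $0\notin\partial B_{r_-}(\zeta)$, and $\Phi'(r_-)=0$ by maximality. Now $U$ is a nonconstant supersolution in $B_{r_-}(\zeta)$ which is constant on the boundary and has zero gradient there. This contradicts (S2).

Thus $\nabla U(x)$ is a nonpositive multiple of $x$ for every $x\ne0$, so $U$ is radial and nonincreasing. Integrating \eqref{eq:ode} for $U$ gives $r^{n-1}|U'|^{p-1}\ge cr^a$, which is the asserted bound.
\end{proof}

\section{Removal of the two-sided bounds}\label{sec:global}
For $U$ as in Proposition~\ref{prop:rigid}, put $t=\log r$, $V=r^aU$ and $Z=(-r^{a+1}U')^{p-1}$. Both $V$ and $Z$ lie between positive constants, and
\begin{equation}\label{eq:fowler}
 \dot V=aV-Z^{1/(p-1)},\qquad \dot Z=V^q-aZ .
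\end{equation}
This system has the first integral
\[
 H(V,Z)=\frac{Z^{p'}}{p'}-aVZ+\frac{V^{p^*}}{p^*},
\]
and $\Po(U,0)=|\Sn|\,H(V,Z)$. From \eqref{eq:fowler},
\[
 \frac{H}{VZ}=-\frac an-\frac1{p'}\frac{\dot V}V+\frac1{p^*}\frac{\dot Z}Z .
\]
Averaging over long intervals shows that $H<0$.

Let $u$ have a nonremovable singularity at the origin. By Theorem~\ref{thm:main} and (S1), every sequence of dilations $r_j^au(r_j\,\cdot)$ with $r_j\to0$ has a subsequence converging in $C^1_{\loc}(\R^n\setminus\{0\})$ to a solution satisfying \eqref{eq:two}. We call such a limit a \emph{tangent solution}. It is radial by Proposition~\ref{prop:rigid}. Dilations preserve the flux, so
\begin{equation}\label{eq:neg}
 \Po(u,0)<0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
By \eqref{eq:neg} and Lemma~\ref{lem:limit} with $R_0=\infty$, we have $\inf_{r>0}h(r)>0$. This is the lower bound in \eqref{eq:two}. The upper bound follows from \eqref{eq:harnack} in $B_{|x|/2}(x)$. Now Proposition~\ref{prop:rigid} applies.
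\end{proof}

\section{Convergence to a Fowler solution}\label{sec:asym}
Let $u$ be as in Theorem~\ref{thm:asym}. Every tangent solution has negative radial derivative. By compactness, $-r^{a+1}\partial_ru$ lies between positive constants for small $r$. So $u$ is smooth in a punctured neighborhood of the origin, and Schauder estimates hold uniformly for its dilations.

\subsection{Decay of the angular derivatives}

\begin{lemma}\label{lem:angular}
There is $\gamma>0$ such that each $\phi=x_i\partial_lu-x_l\partial_iu$ satisfies $|\phi|+|x||\nabla\phi|\le C|x|^{\gamma-a}$ near the origin.
\end{lemma}

\begin{proof}
The function $\phi$ has zero spherical means and solves
\begin{equation}\label{eq:jacobi}
 \diver(D\A(\nabla u)\nabla\phi)+qu^{q-1}\phi=0 .
\end{equation}
The function $M(r)=r^a\max_{\partial B_r}|\phi|$ is bounded near $0$. It suffices to find $\Lambda>1$ such that
\[
 M(r)\le\tfrac12\max_{[r/\Lambda,\Lambda r]}M\qquad\text{for all small }r .
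\]
Indeed, this gives $\sup_{(0,r]}M\le\frac12\sup_{(0,\Lambda r]}M$, hence $M(r)\le Cr^\gamma$. Schauder estimates then bound $\nabla\phi$.

If there is no such $\Lambda$, choose $r_j\le j^{-2}$ with $M<2M(r_j)$ on $[r_j/j,jr_j]$. A subsequence of $r_j^a\phi(r_j\,\cdot)/M(r_j)$ converges to a solution $\psi\not\equiv0$ of \eqref{eq:jacobi}, with $u$ replaced by a tangent solution $U$. It has zero spherical means and satisfies $|\psi|\le2|y|^{-a}$.

Some spherical harmonic, with eigenvalue $\lambda\ge n-1$, has a coefficient in $\psi$ that is not identically zero. Write this coefficient as $\kappa(r)U'(r)$. Then $|\kappa|\le Cr$, by Proposition~\ref{prop:rigid}. Since $\partial_1U=U'y_1/r$ solves the same equation as $\psi$,
\[
 (p-1)\big(r^{n-1}|U'|^p\kappa'\big)'=(\lambda-n+1)\,r^{n-3}|U'|^p\kappa .
\]
As $\kappa(0+)=0$, we may assume after a change of sign that $\kappa,\kappa'>0$ at some radius. Beyond this radius $r^{n-1}|U'|^p\kappa'$ is nondecreasing. Since $r^{n-1}|U'|^p\le C/r$, we get $\kappa'\ge cr$ for large $r$. This contradicts $|\kappa|\le Cr$.
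\end{proof}

\subsection{The limiting phase}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Fix $\theta_0\in\Sn$ and put
\[
 Y(t)=\big(r^au(r\theta_0),\ (-r^{a+1}\partial_ru(r\theta_0))^{p-1}\big),\qquad r=e^t .
\]
For very negative $t$, the point $Y(t)$ stays in a compact subset of the open positive quadrant. Write the equation in polar coordinates. By Lemma~\ref{lem:angular}, $Y$ solves \eqref{eq:fowler} up to an error $O(e^{\gamma t})$. Hence $H(Y(t))=E+O(e^{\gamma t})$ for some $E$. This is the value of $H$ on any tangent solution, so $E<0$.

The function $H$ is nonnegative on the axes and tends to $+\infty$ at infinity. Its only critical point in the open quadrant is its minimum. If $E=\min H$, then $Y(t)$ converges to this equilibrium of \eqref{eq:fowler}.

Otherwise $\{H=E\}$ is a compact regular curve, hence a finite union of periodic orbits. Then $Y(t)$ stays within $O(e^{\gamma t})$ of one of them, say $Y_0$. By Gronwall's inequality, for each large integer $k$ there is $\tau_k$ with
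\[
 |Y(t)-Y_0(t+\tau_k)|\le Ce^{-\gamma k}\qquad\text{for }-k-1\le t\le-k .
\]
Comparing two consecutive estimates at $t=-k-1$ gives $\tau_{k+1}-\tau_k=O(e^{-\gamma k})$ modulo the minimal period. So the phases converge.

In both cases $Y(t)-(V_0,Z_0)(t)\to0$ as $t\to-\infty$, where $(V_0,Z_0)$ is a positive constant or periodic solution of \eqref{eq:fowler}. Then $U_0(r)=r^{-a}V_0(\log r)$ is a global solution with a nonremovable singularity. Lemma~\ref{lem:angular} gives $r^a|u(r\theta)-u(r\theta_0)|\le Cr^\gamma$ for all $\theta\in\Sn$. Since $\min V_0>0$, we conclude that $u(x)/U_0(|x|)\to1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BK} H. Brezis and T. Kato, Remarks on the Schr\"odinger operator with singular complex potentials, \emph{J. Math. Pures Appl.} 58 (1979), 137--151.
\bibitem{Brock} F. Brock, Continuous rearrangement and symmetry of solutions of elliptic problems, \emph{Proc. Indian Acad. Sci. Math. Sci.} 110 (2000), 157--204.
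\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, \emph{Comm. Pure Appl. Math.} 42 (1989), 271--297.
\bibitem{CMR} G. Catino, D. D. Monticelli and A. Roncoroni, On the critical $p$-Laplace equation, \emph{Adv. Math.} 433 (2023), 109331.
\bibitem{CFR} G. Ciraolo, A. Figalli and A. Roncoroni, Symmetry results for critical anisotropic $p$-Laplacian equations in convex cones, \emph{Geom. Funct. Anal.} 30 (2020), 770--803.
\bibitem{DMS} M. Degiovanni, A. Musesti and M. Squassina, On the regularity of solutions in the Pucci--Serrin identity, \emph{Calc. Var. Partial Differential Equations} 18 (2003), 317--334.
\bibitem{DiB} E. DiBenedetto, $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 7 (1983), 827--850.
\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Dover, 2006.
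\bibitem{KV} S. Kichenassamy and L. V\'eron, Singular solutions of the $p$-Laplace equation, \emph{Math. Ann.} 275 (1986), 599--615; erratum, 277 (1987), 352.
\bibitem{KMPS} N. Korevaar, R. Mazzeo, F. Pacard and R. Schoen, Refined asymptotics for constant scalar curvature metrics with isolated singularities, \emph{Invent. Math.} 135 (1999), 233--272.
\bibitem{Le} P. Le, Critical anisotropic $p$-Laplace equations without finite energy: classification and a Schoen-type Harnack inequality, arXiv:2610.00337.
\bibitem{Morrey} C. B. Morrey, On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I, \emph{Amer. J. Math.} 80 (1958), 198--218.
\bibitem{Ou} Q. Ou, On the classification of entire solutions to the critical $p$-Laplace equation, \emph{Math. Ann.} (2025); arXiv:2210.05141.
\bibitem{QZ} G. Qin and Y. R.-Y. Zhang, A Pohozaev-type neck proof of a conditional Harnack inequality in the critical $p$-Laplacian setting, arXiv:2606.05990.
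\bibitem{Serrin} J. Serrin, Local behavior of solutions of quasi-linear equations, \emph{Acta Math.} 111 (1964), 247--302.
\bibitem{Tol} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, \emph{J. Differential Equations} 51 (1984), 126--150.
\bibitem{Vaz} J. L. V\'azquez, A strong maximum principle for some quasilinear elliptic equations, \emph{Appl. Math. Optim.} 12 (1984), 191--202.
\bibitem{XY} M. Xu and H. Yang, Isolated singularities of weak solutions to the quasilinear Lane--Emden equation, arXiv:2611.30803.
\bibitem{Yang} H. Yang, Asymptotic behavior of solutions to the critical $p$-Laplace equation near isolated singularities, arXiv:2611.09440.
\bibitem{Zhang} Y. R.-Y. Zhang, Critical $p$-Laplace equations with monotone coefficients: Liouville classification and a Schoen-type Harnack inequality, arXiv:2608.09113.
\end{thebibliography}
\end{document}
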